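\documentclass[leqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cont}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The logarithmic limit of NLS]{A short proof of the uniform in time
logarithmic limit for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
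Carles, Chauleur and Ferriere proved that when the power goes to zero in a
renormalized defocusing nonlinear Schr\"odinger equation, the rescaled density
converges to that of the logarithmic Schr\"odinger equation, uniformly in time in
Kantorovich distance, and with a rate. We give a short proof of this theorem. The
large time analysis is reduced to one identity, obtained by testing the equations
for the density and the current against a solution of the backward heat equation
and its gradient. No result on the large time behavior of the logarithmic equation
is used: Ferriere's rate of convergence to the Gaussian profile is recovered along
the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Let $d\ge1$. This note deals with the limit $\si\to0$ in the family of Cauchy
problems
\begin{equation}\label{eq:NLS}
  i\partial_t u_\si+\frac12\Delta u_\si=f_\si\left(|u_\si|^2\right)u_\si
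  \quad;\quad u_{\si\mid t=0}=\phi_\si,
\end{equation}
posed on $\R^d$, where
\[
  f_\si(r)=\frac{r^\si-1}{\si}\quad\text{for }\si>0,\qquad f_0(r)=\ln r.
\]
For $\si>0$, the function $e^{-it/\si}u_\si$ solves the defocusing power-like
equation with coupling constant $1/\si$. For $\si=0$, \eqref{eq:NLS} is the
logarithmic Schr\"odinger equation of \cite{BM76}. The initial data are nonzero
elements of
\[
  \Sigma=\left\{g\in H^1(\R^d),\ xg\in L^2(\R^d)\right\},\qquad
  \|g\|_\Sigma=\|g\|_{L^2}+\|\nabla g\|_{L^2}+\|xg\|_{L^2}.
\]
Solutions spread at a rate $\tau_\si$ given by
\begin{equation}\label{eq:tau}
  \ddot\tau_\si=\frac{1}{2\tau_\si^{1+d\si}}\quad;\quad
  \tau_\si(0)=1,\quad\dot\tau_\si(0)=0.
\end{equation}
Up to normalization, this equation comes from \cite{CG18} for $\si=0$, and from
\cite{CCH22} for $\si>0$. The objects to be compared are the probability densities
\[
  \varrho_\si(t,y)=\frac{\tau_\si(t)^d}{\|\phi_\si\|_{L^2}^2}
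  \left|u_\si\left(t,\tau_\si(t)y\right)\right|^2,\qquad\si\ge0,
\]
and the distance is that of Kantorovich,
\[
  W_1(\mu_1,\mu_2)=\sup\left\{\int_{\R^d}\varphi\,\dd(\mu_1-\mu_2),\
  \varphi:\R^d\to\R\text{ is $1$-Lipschitz}\right\}.
\]

Carles and Gallagher \cite{CG18} showed that $\varrho_0(t)$ has a Gaussian limit as
$t\to\infty$, whatever the initial datum. With the normalization \eqref{eq:tau},
this limit is the heat kernel at time one,
\[
  \Gamma(y)=\frac{1}{(4\pi)^{d/2}}e^{-|y|^2/4}.
\]
Ferriere \cite{Fe21} then obtained the rate $1/\sqrt{\ln t}$ in the distance $W_1$.
Building on this work, Carles, Chauleur and Ferriere \cite{CCF} proved that
$\varrho_\si$ converges to $\varrho_0$ uniformly in time. This is the main result
of \cite{CCF}, and its proof is surveyed in \cite{CCF26}. Our purpose is to replace
that proof with a short one. The results of \cite{CCF} on continuity at positive
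powers are independent of it, and are not discussed here.

\subsection{Main results}

The following statement is \cite[Theorem~1.9]{CCF}, with a rate which now covers
every convergent family of data.

\begin{theorem}\label{theo:main}
$(1)$ As $t\to\infty$,
\[
  \tau_\si(t)\sim\frac{t}{\sqrt{d\si}}\quad(\si>0),\qquad
  \tau_0(t)\sim t\sqrt{\ln t}.
\]
For all $\si>0$ and $t\ge0$,
\begin{equation}\label{eq:tau-diff}
  0\le\tau_0(t)-\tau_\si(t)\le\sqrt2\,d\si\,t\left(\ln(t+2)\right)^{3/2}.
\end{equation}
In particular, $\tau_0(t)-\tau_\si(t)=o(\tau_0(t))$ when $\si\ln(t+2)\to0$.

\noindent$(2)$ Let $(\phi_\si)_{0\le\si\le\varepsilon}$ be a bounded family in
$\Sigma$, with $\phi_0\ne0$, such that
\[
  \delta_\si:=\si+\|\phi_\si-\phi_0\|_{L^2}\longrightarrow0\quad\text{as }\si\to0.
\]
There exists $C$ such that for all sufficiently small $\si>0$,
\[
  \sup_{t\ge0}W_1\left(\varrho_\si(t),\varrho_0(t)\right)
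  \le\frac{C}{\sqrt{\ln\ln\frac{1}{\delta_\si}}}.
\]
Thus the left hand side goes to zero with $\si$, and it is
$\mathcal O\bigl((\ln\ln\frac1\si)^{-1/2}\bigr)$ if
$\|\phi_\si-\phi_0\|_{L^2}=\mathcal O(\si)$.
\end{theorem}

\begin{remark}
The equivalent of $\tau_\si$ is printed as $t/\sqrt\si$ in \cite{CCF}. The factor
$d$ is imposed by the first integral \eqref{eq:first-int} below. Also, the Gaussian
is written there as $\pi^{-d/2}e^{-|y|^2}$, which corresponds to the normalization
$\ddot\tau_0=2/\tau_0$. Neither point affects part $(2)$.
\end{remark}

The difficulty in Theorem~\ref{theo:main} lies in the next estimate.

\begin{theorem}\label{theo:gauss}
Let $A\ge1$, and assume that
\begin{equation}\label{eq:hyp}
  0\le\si\le\frac{1}{4(d+2)},\qquad\|\phi_\si\|_\Sigma\le A,\qquad
  \|\phi_\si\|_{L^2}\ge\frac1A.
\end{equation}
There exists $C=C(d,A)$ such that
\[
  W_1\left(\varrho_\si(t),\Gamma\right)\le\frac{C}{\dot\tau_\si(t)},
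  \quad\forall t>0.
\]
\end{theorem}

For $\si=0$, this is the rate of \cite{Fe21}. For $\si>0$, an estimate of the same
form is the outcome of \cite[Section~9]{CCF}. In both papers the current is
eliminated, which leaves an equation of second order in time for the density. This
equation is treated by Duhamel's formula, as a perturbation of a Fokker--Planck
equation. The second time derivative produces singular integrals, and the test
functions are regularized at a scale which is optimized in the end. The case
$\si=0$ is moreover used as a known result in \cite{CCF}.

We keep the current instead. Let $\rho$ and $J$ be the density and the current in
the rescaled variables, and write $\tau=\tau_\si$. Given a solution $\psi$ to the
backward heat equation, we differentiate
\[
  I(t)=\int_{\R^d}\Bigl(\psi\left(\dot\tau^2,\dot\tau y\right)\rho(t,y)
  +\frac1\tau\nabla\psi\left(\dot\tau^2,\dot\tau y\right)\cdot J(t,y)\Bigr)\dd y.
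\]
The leading terms cancel, and the energy estimate shows that $I(T)-I(0)$ is
bounded. Since $\dot\tau(0)=0$, the value $I(0)$ is, up to a bounded term, a
Gaussian average of $\psi(\dot\tau(T)^2,\cdot)$. Theorem~\ref{theo:gauss} follows
for $\si>0$, and then for $\si=0$ by passing to the limit. To see where $I$ comes
from, note that the velocity of the quantum fluid at $x=\tau y$ is
$\dot\tau y+J/(\tau\rho)$. So $I$ is the average of $\psi$ over the velocities,
expanded to first order, and our identity says that the distribution of velocities
nearly solves the heat equation in the time variable $\dot\tau^2$.

The ingredients have well-known relatives. Smoothing by the Fokker--Planck kernel,
which is the heat kernel in self-similar variables, is already combined with
Kantorovich duality in \cite{Fe21}. Testing against Gaussian convolutions goes back
to Lindeberg's proof of the central limit theorem \cite{Li22}. Correcting a test
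function by a term linear in the momentum is the perturbed test function method for
overdamped limits, see e.g.\ \cite{RXZ}; the related shift of the position by the
velocity is used e.g.\ in \cite{CT22}. The contribution of this note is the choice
of $I$, and the resulting proof of Theorem~\ref{theo:gauss}.

\subsection{Content of the article}

Section~\ref{sec:prelim} lists the facts that we quote, which concern only the
Cauchy problem. The first part of Theorem~\ref{theo:main} is proven in
Section~\ref{sec:ODE}, by a change of time which avoids the Gr\"onwall arguments of
\cite[Section~6]{CCF}. Section~\ref{sec:apriori} contains the energy estimate, and
Section~\ref{sec:ehrenfest} the convergence on time intervals of length
$\frac14\ln\frac{1}{\delta_\si}$. These two steps, as well as the final splitting
of the time axis, follow \cite{CCF} with some shortcuts, and are proven in full.
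The new argument is in Section~\ref{sec:global}.

Outside Section~\ref{sec:ODE}, all the powers and initial data satisfy
\eqref{eq:hyp}. The constants denoted by $C$, or implied by $\lesssim$, depend only
on $d$ and $A$. We set $\alpha=d\si$, and consider $t\ge0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two elementary inequalities}

Let $\eta=1/(d+2)$. H\"older and Sobolev inequalities give
$\Sigma\hookrightarrow L^{2-2\eta}\cap L^{2+2\eta}$. By Taylor's formula,
\[
  0\le f_\si(r)-\ln r\le\frac\si2(\ln r)^2\max(1,r^\si),\quad r>0.
\]
As $\si\le\eta/4$, both $|f_\si(|z|^2)z|$ and $\si^{-1}|(f_\si-f_0)(|z|^2)z|$ are
bounded by $C(|z|^{1-\eta}+|z|^{1+\eta})$. Hence, for $g\in\Sigma$,
\begin{equation}\label{eq:NL}
  \begin{aligned}
  \left\|f_\si(|g|^2)g\right\|_{L^2}&\lesssim\left(1+\|g\|_\Sigma\right)^2,\\
  \left\|(f_\si-f_0)(|g|^2)g\right\|_{L^2}&\lesssim\si\left(1+\|g\|_\Sigma\right)^2.
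  \end{aligned}
\end{equation}
We also need the inequality of Cazenave and Haraux \cite{CH80}: for
$z_1,z_2\in\C$,
\begin{equation}\label{eq:CH}
  \left|\IM\left(\left(z_2\ln|z_2|^2-z_1\ln|z_1|^2\right)
  (\bar z_2-\bar z_1)\right)\right|\le2|z_2-z_1|^2.
\end{equation}
Indeed, if $0<|z_1|\le|z_2|$, the left hand side is equal to
$2\ln(|z_2|/|z_1|)\,|\IM(z_1(\bar z_2-\bar z_1))|$, and
$\ln(|z_2|/|z_1|)\le|z_2-z_1|/|z_1|$.

\subsection{The Cauchy problem}

For $\si>0$, the next statement is in \cite[Chapter~6]{Ca03}; see in particular
Proposition~6.5.1 there. For $\si=0$, it is \cite[Theorem~1.5]{CG18}.

\begin{proposition}\label{prop:cauchy}
If $\si>0$, then \eqref{eq:NLS} has a unique solution $u_\si\in\cont(\R;\Sigma)$.
Set
\[
  V(t)=\|xu_\si(t)\|_{L^2}^2,\qquad
  P(t)=\frac{1}{1+\si}\|u_\si(t)\|_{L^{2+2\si}}^{2+2\si}.
\]
The mass $M=\|u_\si\|_{L^2}^2$ and the energy
$E=\frac12\|\nabla u_\si\|_{L^2}^2+P/\si$ are constant, and $V\in\cont^2(\R)$
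satisfies the virial identities
\[
  \dot V=2\IM\int_{\R^d}\bar u_\si\,x\cdot\nabla u_\si\,\dd x,\qquad
  \ddot V=2\|\nabla u_\si\|_{L^2}^2+2dP.
\]
If $\si=0$, then \eqref{eq:NLS} has a unique solution
$u_0\in L^\infty_{\rm loc}(\R;\Sigma)$, and its mass is constant.
\end{proposition}

By \eqref{eq:NL}, in both cases $\partial_tu_\si\in L^\infty_{\rm loc}(\R;H^{-1})$,
and so $u_\si\in\cont(\R;L^2)$.

\section{The dispersion rates}\label{sec:ODE}

\subsection{General bounds}

Let $\si\ge0$. The solution to \eqref{eq:tau} is convex, so $\tau_\si\ge1$ and
$0<\ddot\tau_\si\le1/2$. It is therefore global, it goes to infinity, and
\begin{equation}\label{eq:rough}
  0<\dot\tau_\si(t)\le\frac t2,\qquad\tau_\si(t)\le1+\frac{t^2}{4},
  \quad\forall t>0.
\end{equation}
Multiplying \eqref{eq:tau} by $2\dot\tau_\si$ gives the first integrals
\begin{equation}\label{eq:first-int}
  \dot\tau_\si^2=\frac{1-\tau_\si^{-\alpha}}{\alpha}\quad(\si>0),\qquad
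  \dot\tau_0^2=\ln\tau_0.
\end{equation}
Since $z/(1+z)\le1-e^{-z}\le z$ for $z\ge0$,
\begin{equation}\label{eq:speed}
  \frac{\ln\tau_\si}{1+\alpha\ln\tau_\si}\le\dot\tau_\si^2\le\ln\tau_\si,
  \qquad\alpha\dot\tau_\si^2\le1.
\end{equation}
If $\alpha\le2$, then
$\frac{\dd^2}{\dd t^2}\tau_\si^2=1+(2-\alpha)\dot\tau_\si^2\ge1$, so
$\tau_\si(t)^2\ge1+t^2/2\ge t$. In that case, \eqref{eq:speed} yields
\begin{equation}\label{eq:lower}
  \frac{1}{\dot\tau_\si(t)^2}\le d\si+\frac{2}{\ln t},\quad\forall t>1.
\end{equation}

\subsection{Proof of the first part of Theorem~\ref{theo:main}}

For $\si>0$, \eqref{eq:first-int} shows that $\dot\tau_\si\to1/\sqrt{d\si}$, which
gives the equivalent of $\tau_\si$. It also shows that the inverse function of
$\tau_0$ is
\[
  \theta(r)=\int_1^r\frac{\dd s}{\sqrt{\ln s}}\sim\frac{r}{\sqrt{\ln r}}
  \quad\text{as }r\to\infty.
\]
Thus $t\sim\tau_0/\sqrt{\ln\tau_0}$, hence $\ln\tau_0\sim\ln t$ and
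$\tau_0\sim t\sqrt{\ln t}$.

Next, $\frac{\dd}{\dd t}\theta(\tau_\si)=\dot\tau_\si/\sqrt{\ln\tau_\si}$. By
\eqref{eq:speed} and the inequality $(1+z)^{-1/2}\ge1-z/2$,
\[
  1-\frac\alpha2\ln\tau_\si\le\frac{\dd}{\dd t}\theta(\tau_\si)\le1.
\]
The upper bound gives $\theta(\tau_\si(t))\le t$, that is $\tau_\si\le\tau_0$. The
lower bound then gives $t-\theta(\tau_\si(t))\le\frac\alpha2t\ln\tau_0(t)$. As
$\tau_\si=\tau_0\circ\theta\circ\tau_\si$ and $\tau_0$ is convex,
\[
  \tau_0(t)-\tau_\si(t)\le\dot\tau_0(t)\bigl(t-\theta(\tau_\si(t))\bigr)
  \le\frac\alpha2\,t\left(\ln\tau_0(t)\right)^{3/2}.
\]
We have $\ln\tau_0(t)\le2\ln(t+2)$ by \eqref{eq:rough}, and \eqref{eq:tau-diff}
follows. The last claim of part $(1)$ holds because
$\tau_0(t)\gtrsim t\sqrt{\ln(t+2)}$.\qed

\section{Estimates uniform in the power}\label{sec:apriori}

Let $\si>0$. We write $u$ and $\tau$ for $u_\si$ and $\tau_\si$, and set
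$b=\dot\tau/\tau$. As in \cite{CG18,CCH22,CCF}, define $v\in\cont(\R;\Sigma)$ by
\begin{equation}\label{eq:lens}
  u(t,x)=\frac{1}{\tau(t)^{d/2}}\,v\left(t,\frac{x}{\tau(t)}\right)
  e^{ib(t)|x|^2/2}.
\end{equation}
The rescaled density, the pressure and the kinetic energy are
\[
  \rho=|v|^2=M\varrho_\si,\qquad p=\frac{\rho^{1+\si}}{1+\si},\qquad
  K=\frac{1}{\tau^2}\|\nabla v\|_{L^2}^2.
\]
The following bounds are essentially those of \cite[Lemma~7.1]{CCF}.

\begin{lemma}\label{lem:apriori}
For all $t\ge0$,
\[
  K(t)+\|yv(t)\|_{L^2}^2+\frac1\si\|p(t)-\rho(t)\|_{L^1}\le C.
\]
Moreover, $\int_0^\infty bK\,\dd t\le C$.
\end{lemma}

\begin{proof}
Let $c=\ddot\tau/\tau=\frac12\tau^{-2-\alpha}$, so that $\dot b=c-b^2$ and
$\dot c=-(2+\alpha)bc$. In the notation of Proposition~\ref{prop:cauchy},
\[
  K=\|(\nabla-ibx)u\|_{L^2}^2=\|\nabla u\|_{L^2}^2-b\dot V+b^2V.
\]
Consider
\[
  H:=\frac K2+\frac c2V+\frac P\si=E-\frac b2\dot V+\frac{b^2+c}{2}V.
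\]
Differentiating the last expression and using the formula for $\ddot V$, we get
\[
  \dot H=b^2\dot V-b\|\nabla u\|_{L^2}^2-bdP-b^3V-\frac\alpha2bcV
  =-bK-\alpha b\left(H-\frac K2\right).
\]
Therefore, the pseudo-energy $\En=\tau^\alpha H-\frac{M}{\si(1+\si)}$ satisfies
\begin{equation}\label{eq:dissip}
  \En(t)+\left(1-\frac\alpha2\right)\int_0^t\tau^\alpha bK\,\dd s=\En(0).
\end{equation}
In terms of $v$,
\[
  \En=\frac{\tau^\alpha}{2}K+\frac14\|yv\|_{L^2}^2+\int_{\R^d}F\,\dd y,
  \qquad F=\frac{\rho f_\si(\rho)}{1+\si},
\]
and $\En(0)\le C$ by \eqref{eq:NL}. To control the negative part $F_-$ of $F$, we
use $f_\si\ge\ln$, and the inequality $r\ln r\ge-\beta r-e^{-\beta}$ with
$\beta=|y|^2/16$:
\[
  F_-\le\frac{|y|^2}{16}\rho+e^{-|y|^2/16}.
\]
Since $|F|=F+2F_-$, this gives
\[
  \frac{\tau^\alpha}{2}K+\frac18\|yv\|_{L^2}^2+\|F\|_{L^1}\le\En+C.
\]
We insert this bound into \eqref{eq:dissip}. As $\tau\ge1$, $\alpha\le1/4$ and
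$p-\rho=\si\bigl(F-\frac{\rho}{1+\si}\bigr)$, the lemma follows.
\end{proof}

Going back to $u_\si$ through \eqref{eq:lens}, and using \eqref{eq:rough},
\begin{equation}\label{eq:Sigma}
  \|xu_\si(t)\|_{L^2}\lesssim\tau_\si(t),\qquad
  \|u_\si(t)\|_\Sigma\lesssim1+\dot\tau_\si(t)+\tau_\si(t)\lesssim(1+t)^2.
\end{equation}

\section{The logarithmic limit: up to Ehrenfest time}\label{sec:ehrenfest}

The first estimate below is the one of \cite[Theorem~1.8]{CCF}.

\begin{proposition}\label{prop:local}
For $\si>0$ and $t\ge0$, with $\delta_\si=\si+\|\phi_\si-\phi_0\|_{L^2}$,
\[
  \|u_\si(t)-u_0(t)\|_{L^2}\lesssim\delta_\si e^{2t},\qquad
  W_1\left(\varrho_\si(t),\varrho_0(t)\right)\lesssim\delta_\si e^{2t}.
\]
\end{proposition}

\begin{proof}
The function $w=u_\si-u_0$ belongs to
$L^\infty_{\rm loc}(\R;H^1)\cap W^{1,\infty}_{\rm loc}(\R;H^{-1})$, and
\[
  i\partial_tw+\frac12\Delta w=u_\si\ln|u_\si|^2-u_0\ln|u_0|^2+S,\qquad
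  S=(f_\si-f_0)(|u_\si|^2)u_\si.
\]
By \eqref{eq:NL} and \eqref{eq:Sigma}, $\|S(t)\|_{L^2}\lesssim\si(1+t)^4$. By
\eqref{eq:CH},
\[
  \frac12\frac{\dd}{\dd t}\|w\|_{L^2}^2\le2\|w\|_{L^2}^2+\|S\|_{L^2}\|w\|_{L^2}.
\]
Hence
\[
  \|w(t)\|_{L^2}\le e^{2t}\left(\|w(0)\|_{L^2}
  +\int_0^te^{-2s}\|S(s)\|_{L^2}\,\dd s\right)\lesssim\delta_\si e^{2t}.
\]
Applying this estimate to the constant family $\phi_\si=\phi_0$, and letting
$\si\to0$ in \eqref{eq:Sigma}, we obtain $\|xu_0(t)\|_{L^2}\lesssim\tau_0(t)$ by
Fatou's lemma.

Now let $U_\si=u_\si/\|\phi_\si\|_{L^2}$, so that
$\|U_\si-U_0\|_{L^2}\le2A\|w\|_{L^2}$. If $\varphi$ is $1$-Lipschitz and, without
loss of generality, $\varphi(0)=0$, then
\begin{align*}
  \int\varphi\,(\varrho_\si-\varrho_0)\,\dd y
  &=\int\Bigl(\varphi\Bigl(\frac{x}{\tau_\si}\Bigr)
    -\varphi\Bigl(\frac{x}{\tau_0}\Bigr)\Bigr)|U_\si|^2\dd x
   +\int\varphi\Bigl(\frac{x}{\tau_0}\Bigr)\left(|U_\si|^2-|U_0|^2\right)\dd x\\
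  &\le\frac{\tau_0-\tau_\si}{\tau_0\tau_\si}\|xU_\si\|_{L^2}
   +\frac{\|xU_\si\|_{L^2}+\|xU_0\|_{L^2}}{\tau_0}\|U_\si-U_0\|_{L^2}\\
  &\lesssim(\tau_0-\tau_\si)+\|w\|_{L^2}.
\end{align*}
By \eqref{eq:tau-diff}, $\tau_0(t)-\tau_\si(t)\lesssim\si e^{2t}$, and the second
estimate follows.
\end{proof}

\section{The logarithmic limit: all times}\label{sec:global}

\subsection{Equations for the density and the current}

Let $\si>0$, and resume the notation of Section~\ref{sec:apriori}. The function $v$
solves
\[
  i\partial_tv+\frac{1}{2\tau^2}\Delta v=g,\qquad
  g=\frac{1}{\tau^\alpha}\left(\frac{|y|^2}{4}+\frac{\rho^\si}{\si}\right)v
  -\frac v\si.
\]
Set $J=\IM(\bar v\nabla v)$ and $\nu=\RE(\nabla v\otimes\nabla\bar v)$. In the
sense of distributions,
\begin{equation}\label{eq:hydro}
  \left\{
  \begin{aligned}
    &\partial_t\rho+\frac{1}{\tau^2}\diver J=0,\\
    &\partial_tJ+\frac{1}{\tau^\alpha}\left(\nabla p+\frac y2\rho\right)
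     =\frac{1}{\tau^2}\left(\frac14\nabla\Delta\rho-\diver\nu\right).
  \end{aligned}
  \right.
\end{equation}
To justify these standard identities, mollify the equation for $v$ in space. The
source term contributes $2\IM(\bar vg)$ to $\partial_t\rho$, and
$2\RE(\bar g\nabla v)-\nabla\RE(\bar gv)$ to $\partial_tJ$. We can pass to the
limit in every term, since $v\in\cont(\R;H^1)$ and $g\in\cont(\R;L^2_{\rm loc})$.
The first contribution then vanishes, and the second is
$-\tau^{-\alpha}(\nabla p+\frac y2\rho)$ by the chain rule.

The functions $(1+|y|^2)\rho$, $(1+|y|)J$, $p$ and $\nu$ belong to $\cont(\R;L^1)$.
By truncation, \eqref{eq:hydro} can thus be tested against any smooth $\chi(t,y)$
such that, locally uniformly in time, $\partial_t\chi=\mathcal O(1+|y|)$ and the
space derivatives of $\chi$ of order one to three are bounded. From
Lemma~\ref{lem:apriori} and Cauchy--Schwarz inequality,
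\begin{equation}\label{eq:J}
  \frac1\tau\left\|(1+|y|)J\right\|_{L^1}\lesssim\sqrt K\lesssim1,\qquad
  \frac{1}{\tau^2}\|\nu\|_{L^1}\lesssim K.
\end{equation}

\subsection{An almost conserved quantity}

Write $a=\dot\tau$ and $h=a^2$. By \eqref{eq:tau},
\begin{equation}\label{eq:ah}
  \dot a=\frac{1}{2\tau^{1+\alpha}},\qquad
  \dot h=2a\dot a=\frac{a}{\tau^{1+\alpha}}\le b.
\end{equation}
Fix $T>0$ and a $1$-Lipschitz function $\varphi$. Set $R=a(T)>0$, and
\[
  \psi(s,\cdot)=e^{(1+R^2-s)\Delta}\varphi,\qquad0\le s\le R^2.
\]
Then $\partial_s\psi=-\Delta\psi$. Letting one derivative fall on $\varphi$ and the
others on the heat kernel, we have, for $0\le t\le T$ and $1\le k\le4$,
\begin{equation}\label{eq:heat}
  \left\|\nabla^k\psi(h(t))\right\|_{L^\infty}\lesssim\lambda(t)^{-(k-1)/2},
  \qquad\lambda(t):=1+R^2-h(t)\ge1.
\end{equation}
In the integrals below, $\psi$ and its derivatives are evaluated at the point
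$(h(t),a(t)y)$. Define
\[
  I(t)=\int_{\R^d}\psi\rho\,\dd y+\frac1\tau\int_{\R^d}\nabla\psi\cdot J\,\dd y,
  \qquad0\le t\le T.
\]

\begin{lemma}\label{lem:key}
We have $|I(T)-I(0)|\le C$, where $C$ does not depend on $\si$, $T$ or $\varphi$.
\end{lemma}

\begin{proof}
Both test functions are admissible in \eqref{eq:hydro}, by \eqref{eq:heat}. Each
integration by parts in $y$ produces a factor $a$. The first equation gives
\[
  \frac{\dd}{\dd t}\int\psi\rho
  =\frac{a}{\tau^2}\int\nabla\psi\cdot J
   +\dot a\int\rho\,y\cdot\nabla\psi-\dot h\int\rho\Delta\psi.
\]
The second one gives, in view of \eqref{eq:ah},
\begin{align*}
  \frac{\dd}{\dd t}\left(\frac1\tau\int\nabla\psi\cdot J\right)
  &=-\frac{a}{\tau^2}\int\nabla\psi\cdot J
    -\dot a\int\rho\,y\cdot\nabla\psi+\dot h\int p\Delta\psi\\
  &\quad+\frac{\dot a}{\tau}\int(\nabla^2\psi\,y)\cdot J
    -\frac{\dot h}{\tau}\int\nabla\Delta\psi\cdot J\\
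  &\quad+\frac{a}{\tau^3}\int\nabla^2\psi:\nu
    -\frac{a^3}{4\tau^3}\int\rho\Delta^2\psi.
\end{align*}
In the sum, the first two terms of each formula cancel, and the third ones combine:
\begin{equation}\label{eq:identity}
  \begin{aligned}
  \dot I&=\dot h\int(p-\rho)\Delta\psi
    +\frac{\dot a}{\tau}\int(\nabla^2\psi\,y)\cdot J
    -\frac{\dot h}{\tau}\int\nabla\Delta\psi\cdot J\\
  &\quad+\frac{a}{\tau^3}\int\nabla^2\psi:\nu
    -\frac{a^3}{4\tau^3}\int\rho\Delta^2\psi.
  \end{aligned}
\end{equation}
We estimate these five terms, in this order, by Lemma~\ref{lem:apriori},
\eqref{eq:J} and \eqref{eq:heat}:
\[
  |\dot I|\lesssim\frac{\si\dot h}{\sqrt\lambda}+\frac{\dot a}{\sqrt\lambda}
  +\frac{\dot h}{\lambda}\sqrt K+bK+\frac{a^3}{\tau^3}.
\]
By \eqref{eq:speed}, $a^2\le\ln\tau$ and $\si a\le1$, so $\si\dot h\le2\dot a$. By
Young inequality and \eqref{eq:ah},
$\dot h\sqrt K/\lambda\le\dot h/\lambda^2+bK$. Therefore,
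\[
  \int_0^T|\dot I|\,\dd t\lesssim\int_0^R\frac{\dd a}{\sqrt{1+R^2-a^2}}
  +\int_1^\infty\frac{\dd\lambda}{\lambda^2}+\int_0^\infty bK\,\dd t
  +\int_1^\infty\frac{\ln\tau}{\tau^3}\,\dd\tau.
\]
The first integral is at most $\pi/2$, the third is bounded by
Lemma~\ref{lem:apriori}, and the other two are equal to $1$ and $1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:gauss}}

Suppose first that $\si>0$. The second term in $I$ is bounded, by \eqref{eq:J} and
\eqref{eq:heat}. As $a(0)=0$ and $a(T)=R$, Lemma~\ref{lem:key} yields
\[
  \left|\int_{\R^d}(e^\Delta\varphi)(Ry)\rho(T,y)\,\dd y-M\psi(0,0)\right|\le C.
\]
Now $\Gamma$ is the kernel of $e^\Delta$, so by scaling,
\[
  \psi(0,0)=\bigl(e^{R^2\Delta}e^\Delta\varphi\bigr)(0)
  =\int_{\R^d}(e^\Delta\varphi)(Ry)\Gamma(y)\,\dd y.
\]
Moreover, $\|e^\Delta\varphi-\varphi\|_{L^\infty}\le\int|y|\Gamma(y)\,\dd y$.
Dividing by $M\ge A^{-2}$, we obtain
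\[
  \left|\int_{\R^d}\varphi(Ry)\left(\varrho_\si(T,y)-\Gamma(y)\right)\dd y\right|
  \le C.
\]
When $\varphi$ ranges over the $1$-Lipschitz functions, so does
$y\mapsto\varphi(Ry)/R$. Hence
$W_1(\varrho_\si(T),\Gamma)\le C/R=C/\dot\tau_\si(T)$.

For $\si=0$, we apply this estimate and Proposition~\ref{prop:local} to the
constant family $\phi_\si=\phi_0$. For fixed $T>0$ and small $\si>0$,
\[
  W_1\left(\varrho_0(T),\Gamma\right)\lesssim\si e^{2T}+\frac{1}{\dot\tau_\si(T)}.
\]
It remains to let $\si\to0$, since $\dot\tau_\si(T)\to\dot\tau_0(T)$ by
\eqref{eq:tau-diff} and \eqref{eq:speed}.\qed

\subsection{Conclusion: proof of the second part of Theorem~\ref{theo:main}}

There exists $A$ such that \eqref{eq:hyp} holds for all sufficiently small
$\si\ge0$. Take $\si>0$ so small that, in addition, $\delta_\si\le e^{-16}$, and set
$T=\frac14\ln\frac{1}{\delta_\si}\ge4$. For $0\le t\le T$,
Proposition~\ref{prop:local} gives
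\[
  W_1\left(\varrho_\si(t),\varrho_0(t)\right)\lesssim\delta_\si e^{2T}
  =\sqrt{\delta_\si}.
\]
For $t\ge T$, Theorem~\ref{theo:gauss} and \eqref{eq:lower} give
\[
  W_1\left(\varrho_\si(t),\varrho_0(t)\right)
  \le W_1\left(\varrho_\si(t),\Gamma\right)+W_1\left(\Gamma,\varrho_0(t)\right)
  \lesssim\sqrt\si+\frac{1}{\sqrt{\ln T}}.
\]
Since $\si\le\delta_\si$ and $\ln T\ge\frac12\ln\ln\frac{1}{\delta_\si}$, both
bounds are $\mathcal O\bigl((\ln\ln\frac{1}{\delta_\si})^{-1/2}\bigr)$.\qed

\end{document}
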